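\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Triangulating Polyhedra and Polygonal Links in $\R^3$\\
with $n^{3/2+o(1)}$ Curved Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyhedron with $n$ facets may need $\Theta(n^2)$ straight tetrahedra. If the tetrahedra are allowed to bend, $O(n)$ suffice in genus zero. What happens in higher genus, where the interior can be knotted? Erickson raised this question, together with its counterpart for polygonal knots, and to our knowledge no subquadratic bound was known. We show that $n^{3/2}2^{O(\sqrt{\log n})}$ tetrahedra always suffice, both for polyhedra and for links made of $n$ sticks. The exponent $3/2$ is optimal in both settings. It follows that a hyperbolic link with stick number $n$ has volume at most $n^{3/2+o(1)}$. The proof sweeps a plane through the input, keeps each level set on a cycle stored in a balanced tree, and converts the updates of this cycle into tetrahedra. Polynomial partitioning supplies a cycle that needs few updates.
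\end{abstract}

\section{Introduction}

Every polyhedron in $\R^3$ with $n$ facets can be cut into $O(n^2)$ tetrahedra~\cite{Cha84,CS95}, and Chazelle's example shows that this many are sometimes needed~\cite{Cha84}. The same quadratic growth limits algorithms that begin by extending a complex to a triangulation of the surrounding space~\cite{BMNW22}. Chazelle's polyhedron is a topological ball, however, so its difficulty is purely geometric. How many tetrahedra are needed if they may bend, while the facets must remain triangles of the triangulation?

In genus zero the interior is a ball, and the cone over the boundary has $n$ tetrahedra. In higher genus the answer measures how much knotting $n$ flat triangles can enclose. Erickson~\cite{Eri12} posed this question and the corresponding one for a knot made of $n$ sticks. The answer also governs the size of topological hexahedral meshes~\cite{Eri14}. For links, the standard construction starts from a diagram, which can have $\Theta(n^2)$ crossings. It bounds both the number of tetrahedra and the hyperbolic volume by $O(n^2)$. We know of no better upper bound in any of these settings. In this paper we prove the bound $n^{3/2+o(1)}$, which determines the exponent.

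We borrow the use of a sweep and of balanced trees from Dey's algorithm for height persistence~\cite{Dey19}. It avoids the quadratic barrier by never decomposing space. Instead it sweeps a plane through the complex and stores the cycles of the planar level set in balanced trees. Geometric motion costs nothing, and cutting or splicing a cycle costs $O(\log n)$. We count tetrahedra in a similar way, reading a balanced tree as a triangulated polygon as in~\cite{STT88}. The main difficulty lies elsewhere. Homology does not see how the components of a level set wind around each other, but the homeomorphism type does. We therefore thread one cycle through all points of the level set, and must choose it so that it is rarely spliced.

We make this choice with Guth's polynomial partitions~\cite{Guth15}. The idea of ordering lines recursively by their position among the sheets of a partitioning surface is due to Aronov and Sharir~\cite{AS18}. They used it to remove all depth cycles among $n$ lines with about $n^{3/2}$ cuts; see~\cite{AMS20} for triangles. A count of cuts is not enough here, because a strand that is cut must be reconnected, and the reconnection may weave through many other strands. Our main estimate bounds the total weaving. The facets are then restored with normal surfaces and the familiar device of simplifying the regions between parallel sheets~\cite{Mat07,Lac09}. The lower bound uses the volume of a lattice of rods. As we recall, this example was already proposed in the discussion of~\cite{Eri12}; we claim no novelty for it and include a proof for completeness.

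\section{Background}

We work in the piecewise linear category and write $S^3=\R^3\cup\{\infty\}$. Logarithms are binary. A \emph{linear graph} is a finite graph without isolated vertices, embedded in $\R^3$ with straight edges. A \emph{polyhedron} is a compact region $M\subset\R^3$ bounded by a connected closed surface $P$ made of flat triangles, its \emph{facets}. A \emph{topological triangulation} of $M$ is a simplicial complex with a homeomorphism onto $M$ that carries its boundary triangles onto the facets. We use the uniqueness of regular neighborhoods~\cite{RS72} without further comment.

\subsection{Partitions}

Write $Z(f)$ for the real zero set of a polynomial $f$.

\begin{fact}[Guth~\cite{Guth15}]\label{f:guth}
There is a constant $C\ge1$ with the following property. For every set of $k$ lines in $\R^3$ and every $D\ge 1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each component of $\R^3\setminus Z(f)$ meets at most $Ck/D^2$ of the lines.
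\end{fact}

\begin{fact}[Cylindrical decomposition~{\cite[Ch.~5 and 11]{BPR06}}]\label{f:cad}
Let $f$ have degree at most $D\ge2$, and suppose that $Z(f)$ contains no line parallel to the $y$-axis. Then $\R^3$ has a partition into $D^{O(1)}$ cells of the following form.
\begin{itemize}
\item The $z$-axis is divided into points and open intervals.
\item Over each of these, the $(x,z)$-plane is divided into graphs of continuous functions of $z$ and the bands they bound. These are the \emph{base cells}.
\item Over each base cell, $Z(f)$ consists of at most $D$ disjoint graphs of continuous functions, the \emph{sections}. They bound at most $D+1$ bands, the \emph{sectors}.
\end{itemize}
The cells divide any segment into $D^{O(1)}$ points and intervals.
\end{fact}

We order the cells first by their part of the $z$-axis, then by base cell in order of increasing $x$, and then by increasing $y$. Note that the part of a base cell in a strip $a\le z\le b$ is connected.

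\subsection{Normal surfaces and simplicial volume}

A surface in a triangulated $3$-manifold is \emph{normal} if it meets each tetrahedron in discs, each of which is a triangle cutting off a vertex or a quadrilateral separating two opposite edges. We need Haken's normalization theorem with a boundary pattern, and only for discs.

\begin{fact}[{\cite[\S3.3]{Mat07}}]\label{f:normal}
Let $X$ be a compact orientable triangulated $3$-manifold and $\mu$ a union of edges of $\partial X$. Call a set \emph{clean} if it misses $\mu$. Let $F$ be a union of disjoint properly embedded discs, transverse to $\mu$, none of them clean. Suppose that:
\begin{enumerate}
\item[(i)] every $2$-sphere in $X$ bounds a ball;
\item[(ii)] the boundary of every clean properly embedded disc bounds a clean disc in $\partial X$;
\item[(iii)] if a clean disc meets $F$ exactly in an arc $\alpha$ of its boundary and meets $\partial X$ exactly in the complementary arc, then $\alpha$ cuts a clean disc off $F$.
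\end{enumerate}
Then an isotopy of $X$ preserving $\mu$ makes $F$ normal.
\end{fact}

\begin{fact}[\cite{Gro82}, {\cite[Ch.~6]{Thu80}}]\label{f:vol}
Let $\|X\|$ be the simplicial volume of a compact oriented $3$-manifold bounded by tori. If $X$ is glued from $t$ tetrahedra, then $\|X\|=O(t)$. Simplicial volume is multiplied by $d$ in a $d$-fold cover, and does not increase under Dehn filling. If $X$ is hyperbolic, then $\|X\|$ is a fixed positive multiple of its volume.
\end{fact}

\head{Overview and main results.}
We first treat linear graphs. Section~\ref{s:ds} defines an order on the points of each level set. Section~\ref{s:update} follows this order through the sweep and bounds the total cost of its changes. Section~\ref{s:trees} converts each unit of cost into $O(\log^2 n)$ tetrahedra. Section~\ref{s:facets} applies the result to the edges of a polyhedron, restores the facets, and proves the lower bounds.

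\begin{theorem}\label{t:graph}
For every linear graph $\Gamma$ with $n$ edges, $S^3$ has a triangulation with at most $n^{3/2}2^{O(\sqrt{\log n})}$ tetrahedra that contains $\Gamma$ in its $1$-skeleton.
\end{theorem}

\begin{theorem}\label{t:poly}
Every polyhedron with $n$ facets has a topological triangulation with at most $n^{3/2}2^{O(\sqrt{\log n})}$ tetrahedra. Some polyhedra with at most $n$ facets require $\Omega(n^{3/2})$.
\end{theorem}

\begin{theorem}\label{t:vol}
The exterior of a link made of $n$ sticks has simplicial volume at most $n^{3/2}2^{O(\sqrt{\log n})}$. The same bound therefore holds for the volume of a hyperbolic link with stick number $n$. Some links with at most $n$ sticks have simplicial volume $\Omega(n^{3/2})$, and so require $\Omega(n^{3/2})$ tetrahedra in Theorem~\ref{t:graph}.
\end{theorem}

\section{Level set data structure}\label{s:ds}

Fix a linear graph $\Gamma$ with $n$ edges. After a small perturbation, no two edges are collinear. Put $D=\lceil 2^{\sqrt{\log n}}\rceil$, and assume that $n$ is large enough that $D\ge\max(3,C)$.

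\head{Partition tree.}
Each node $\nu$ of the tree has a nonempty set $E_\nu$ of edges. The root has all of them. Let $f_\nu$ be the polynomial given by Fact~\ref{f:guth} for the lines through the edges in $E_\nu$. The node has one child for each component of $\R^3\setminus Z(f_\nu)$ that is met by an edge of $E_\nu$. This child receives the edges of $E_\nu$ that meet the component.

Let $h$ be the least integer with $n(C/D^2)^h<1$. There is no node at depth $h$. Since $(D^2/C)^{h-1}\le n$, and since an edge passes to at most $D+1\le 2D$ children, we have
\begin{equation}\label{e:tree}
h\le 1+\sqrt{\log n},\qquad D^h\le D\,C^{h/2}\sqrt n,\qquad
\sum_{\nu\text{ at depth }j}|E_\nu|\le n(2D)^j .
\end{equation}

\head{Coordinates.}
The tree does not depend on coordinates, so we now choose them generically. We call $z$ the height, and use \emph{left} and \emph{right} to refer to $x$. We may assume the following.
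\begin{itemize}
\item The vertices have distinct heights.
\item The projection of $\Gamma$ to the $(x,z)$-plane is a regular diagram. That is, it is injective except for finitely many \emph{crossings}, each the image of exactly two points interior to edges.
\item No $Z(f_\nu)$ contains a line parallel to the $y$-axis.
\end{itemize}
Let $\Cell_\nu$ be the ordered set of cells that Fact~\ref{f:cad} gives for $f_\nu$.

\head{Labels.}
We assign to each point $p\in\Gamma$ a sequence of cells $\lambda(p)$, its \emph{label}. Start at the root. At a node $\nu$, append the cell of $\Cell_\nu$ that contains $p$. If it is a section, stop. If it is a sector, it lies in one component of $\R^3\setminus Z(f_\nu)$; continue at the corresponding child. This child exists, because an edge through $p$ belongs to every node visited. As the tree is finite, every label ends with a section. Each proper prefix of a label determines a node, to which we say it \emph{leads}. Labels are compared lexicographically.

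\begin{proposition}\label{p:compat}
If $p,q\in\Gamma$ form a crossing and $y(p)<y(q)$, then $\lambda(p)<\lambda(q)$.
\end{proposition}
\begin{proof}
At every node, $p$ and $q$ lie over the same base cell. They cannot lie in the same section. If they lie in the same sector, they pass to the same child. Hence at some node they first lie in different cells over one base cell, and the cell of $p$ comes earlier.
\end{proof}

\section{Updating level sets}\label{s:update}

An \emph{event} is the height of a vertex, of a crossing, or of a point where the label is not locally constant along an edge. There are finitely many. The \emph{window} of an event $r$ is the interval of heights $[r-\eta,r+\eta]$. Write $x_e(r)$ for the $x$-coordinate of an edge $e$ at height $r$. We take $\eta$ so small that the windows are disjoint and the following hold for each event $r$.
\begin{enumerate}
\item[(W1)] If $x_e(r)\ne x_{e'}(r)$, then the parts of $e$ and $e'$ in the window have disjoint ranges of $x$-coordinates.
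\item[(W2)] For each edge $e$ meeting height $r$ and each node $\nu$, the segment $\{x=x_e(r),\ |z-r|\le\eta\}$ meets at most three base cells of $\Cell_\nu$.
\end{enumerate}
The second condition is possible because, for small $\eta$, each of the two halves of the segment without its midpoint lies in one base cell.

\head{Tags.}
During the sweep each edge carries a \emph{tag}. Outside the windows, the tag is the label of its current point. In the window of $r$ we proceed as follows.
\begin{itemize}
\item An edge passing through height $r$ takes the label of its point at height $r$ somewhere in $(r-\eta,r)$. It takes the label of its point at height $r+\eta$ somewhere in $(r,r+\eta)$.
\item An edge ending at height $r$ keeps its tag.
\item An edge starting at height $r$ begins with the label of its point at height $r+\eta$.
\end{itemize}
A step that actually changes a tag is a \emph{retagging}. We perform all retaggings at different heights. The \emph{level order} sorts the current edges by tag and breaks ties by current $x$-coordinate.

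At a crossing, both edges carry the labels of the two crossing points. By Proposition~\ref{p:compat} their tags differ, so two edges with equal tags never exchange their left-to-right order. This gives the following.

\begin{observation}\label{o:order}
The relative level order of two edges changes only when one of them is retagged. At every crossing, the edge with smaller $y$-coordinate comes first.
\end{observation}

\head{Pieces and connectors.}
Cut the edges into \emph{pieces} at the retaggings. Sweeping upward, give each new piece a real \emph{offset}, different from all earlier ones, so that the offsets of the current pieces increase in level order. Observation~\ref{o:order} makes this possible.

Move each piece in the $y$-direction into the plane where $y$ equals its offset. Then add \emph{connectors}, which are segments parallel to the $y$-axis. At a retagging, the connector joins the two pieces of the edge. At a vertex, it is the shortest segment containing the ends of all incident pieces. No connector lies over a crossing, so the result is an embedded graph $\Gamma^*$.

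\begin{proposition}\label{p:same}
Take disjoint regular neighborhoods of the vertex connectors in $(S^3,\Gamma^*)$. In each, replace the graph by the cone over its points on the boundary. The resulting pair is homeomorphic to $(S^3,\Gamma)$.
\end{proposition}
\begin{proof}
We may take each neighborhood to be a thin cylinder parallel to the $y$-axis, with the apex of the cone on the connector. Tilt the remaining connectors slightly along the projections of their edges. The graph obtained has the same diagram as $\Gamma$. By Observation~\ref{o:order}, it has the same depth order at every crossing. Interpolating the $y$-coordinates linearly gives an isotopy to $\Gamma$.
\end{proof}

\head{Runs.}
Consider a connector $c$. List the pieces that are present at its height, do not touch it, and have offsets within its range of $y$-coordinates. Sort them by offset. Each lies to the left or to the right of $c$. A \emph{run} of $c$ is a maximal interval of this list that lies on one side.

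We \emph{charge} a vertex connector to the root. We charge a retagging connector to the node to which the longest common prefix of the old and new tags leads. The next proposition is the main estimate. Although a decomposition $\Cell_\nu$ has $D^{O(1)}$ cells, only $O(D)$ of them can contain edges from both sides of a connector.

\begin{proposition}\label{p:runs}
A connector charged to a node at depth $j$ has at most $D^{O(1)}(4D)^{h-j}$ runs.
\end{proposition}
\begin{proof}
Let the connector lie in the window of $r$. Let $x_0$ be the $x$-coordinate, at height $r$, of its edge or vertex. Discard the edges $e$ with $x_e(r)=x_0$. For a vertex connector these are the incident edges, which are not in the list. For a retagging they are the retagged edge and at most one other, and restoring the latter adds at most two runs. By (W1), each remaining edge stays on one side of $x_0$ throughout the window, and lies on that same side of the connector.

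For a prefix $\pi$, let $B(\pi)$ be the sequence of remaining edges whose tags begin with $\pi$, in level order at the height of the connector. Let $\rho_i$ be the largest number of runs in $B(\pi)$ over all prefixes leading to depth $i$. Thus $\rho_h=0$.

Suppose $\pi$ leads to a node $\nu$ at depth $i$. The sequence $B(\pi)$ is the concatenation of the sequences $B(\pi\sigma)$ for $\sigma\in\Cell_\nu$. Every tag in use is the label of a point of its edge inside the window. Hence every edge of $B(\pi\sigma)$ has a point in $\sigma$ inside the window. Let $\ell$ be the segment $\{x=x_0,\ |z-r|\le\eta\}$. There are three cases.
\begin{itemize}
\item The base cell of $\sigma$ misses $\ell$. Its part in the window is connected, so it lies on one side of $\ell$. Then $B(\pi\sigma)$ has at most one run.
\item The cell $\sigma$ is a section. All edges of $B(\pi\sigma)$ have the same tag and are sorted by $x$, so there are at most two runs.
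\item The cell $\sigma$ is a sector whose base cell meets $\ell$. Then $B(\pi\sigma)$ has at most $\rho_{i+1}$ runs. By (W2), there are at most $3(D+1)\le4D$ such sectors.
\end{itemize}
Therefore $\rho_i\le D^{O(1)}+4D\rho_{i+1}$, and so $\rho_j\le D^{O(1)}(4D)^{h-j}$.

For a vertex connector, the list is a subsequence of $B(\emptyset)$. For a retagging, every listed edge lies between the old and new positions of the retagged edge in level order. Its tag thus begins with the common prefix $\pi$ of the old and new tags. In both cases the number of runs is at most $\rho_j+2$.
\end{proof}

\begin{proposition}\label{p:total}
The total number $m$ of pieces, connectors and runs is at most $n^{3/2}2^{O(\sqrt{\log n})}$.
\end{proposition}
\begin{proof}
A retagging of $e$ is charged to $\nu$ only if $e\in E_\nu$ and $e$ passes between two cells of $\Cell_\nu$ in that half of the window. By Fact~\ref{f:cad}, this happens $D^{O(1)}$ times for each pair $(e,\nu)$. There are also at most $2n$ vertex connectors. Proposition~\ref{p:runs} and~\eqref{e:tree} give
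\[
m\le D^{O(1)}\sum_{j<h} n(2D)^j(4D)^{h-j}\le D^{O(1)}\,n\,(4D)^h
\le n^{3/2}D^{O(1)}\bigl(4\sqrt C\bigr)^h .
\]
Both $\log D$ and $h$ are $O(\sqrt{\log n})$.
\end{proof}

\section{Cycle trees}\label{s:trees}

We now place all pieces on a common cycle of the level set. Call the plane $x=0$ the \emph{wall}. A graph is in \emph{wall position} if it consists of segments in the wall parallel to the $z$-axis, together with horizontal arcs that meet the wall only at their ends. Arcs at the same height must have ranges of $y$-coordinates with disjoint interiors.

\begin{proposition}\label{p:wall}
A homeomorphism of $\R^3$ puts $\Gamma^*$ in wall position with $O(m)$ segments and arcs.
\end{proposition}
\begin{proof}
In the $(y,z)$-plane, the pieces project to disjoint vertical segments. The connectors project to horizontal segments at distinct heights. Define a function $\xi(y,z)$ on the projection of each piece to be the $x$-coordinate of that piece.

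Let a connector have coordinates $x=x_c$, $z=z_c$. On its projection, $x_c-\xi$ is already zero at the pieces it touches. At the pieces it passes, $x_c-\xi$ is nonzero, with constant sign on each run. Extend $\xi$ along this projection so that $x_c-\xi$ has at most one further zero between consecutive runs, and no others. Then extend $\xi$ to a piecewise linear function on the whole plane.

The homeomorphism $(x,y,z)\mapsto(x-\xi(y,z),y,z)$ sends every piece to a vertical segment in the wall. It sends the connector to the curve $x=x_c-\xi(y,z_c)$ at height $z_c$. The zeros divide this curve into arcs. Their number is at most the number of runs plus the number of pieces touched, and each piece touches two connectors.
\end{proof}

A single arc may still pass many segments. The balanced tree lets us pay only a logarithmic price for it.

\begin{proposition}\label{p:tri}
If a graph is in wall position with $O(m)$ segments and arcs, then $S^3$ has a triangulation with $O(m\log^2m)$ tetrahedra containing it in the $1$-skeleton.
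\end{proposition}
\begin{proof}
Complete each level plane to a sphere. The graph then lies in a product $S^2\times I$, and $S^3$ is obtained by capping this product with two balls. The wall meets $S^2$ in a cycle. Mark on it the point at infinity, the $y$-coordinates of all segments and ends of arcs, and one more point between any two consecutive marks. This gives $q=O(m)$ marks. Identify each hemisphere with a convex $q$-gon whose corners are the marks. A homeomorphism fixing the wall straightens the arcs into diagonals.

Triangulate each polygon by a balanced binary tree. The range of corners $[i,j]$, for $j-i\ge2$, contributes the triangle on $i$, $\lfloor(i+j)/2\rfloor$ and $j$, and its two halves are treated recursively. Every corner lies in $O(\log q)$ triangles. Every diagonal crosses $O(\log q)$ triangles, since these form a path in the tree. Let $\Delta$ be the resulting decomposition of $S^2$.

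Start with the product cell structure $\Delta\times I$. The segments of the graph lie in its vertical edges; make their ends vertices. For each arc, insert at its height a horizontal copy of every triangle that it crosses, subdivided along the arc. If the arc is an edge of $\Delta$, insert one triangle containing it. The inserted triangles cut the prisms into shorter prisms, and subdivide the adjacent vertical faces and edges.

With the two caps, this is a regular cell decomposition of $S^3$ containing the graph. It has $O(m\log m)$ edges. A horizontal edge lies in $O(1)$ faces, and a vertical edge in $O(\log m)$. The barycentric subdivision has four tetrahedra for each incidence between an edge and a face, hence $O(m\log^2m)$ in all.
\end{proof}

\section{Facets, volume, and lower bounds}\label{s:facets}

\head{Restoring the facets.}
We could not include the facets in the sweep, since one facet may cut across a great many cells. We show instead that they can be added afterwards at a constant factor.

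\begin{proposition}\label{p:facets}
Let $M$ be a polyhedron with boundary $P$, and let $\Gamma$ be the graph of its edges. If $S^3$ has a triangulation with $t$ tetrahedra containing $\Gamma$ in its $1$-skeleton, then $M$ has a topological triangulation with $O(t)$ tetrahedra.
\end{proposition}
\begin{proof}
The number $n$ of facets is $O(t)$. Let $N$ be the regular neighborhood of $\Gamma$ in the second barycentric subdivision. The exterior $X=S^3\setminus\operatorname{int}N$ has $O(t)$ tetrahedra. For each edge of $\Gamma$, choose a meridian disc of $N$ that is a subcomplex. Let $\mu$ be the union of the boundaries of these discs. The discs cut $N$ into balls $B_v$, one for each vertex $v$ of $P$.

After an isotopy fixing $\Gamma$, the set $P\cap N$ is a regular neighborhood of $\Gamma$ in $P$ and meets each meridian disc in one arc. Then $F=P\cap X$ consists of $n$ discs, one in each facet, and each meets $\mu$ in three points. The curves $\partial F\cup\mu$ cut $\partial X$ into discs, two for each vertex of $P$. We call these the \emph{vertex regions}.

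\smallskip\noindent\emph{Normalizing.}
We check the hypotheses of Fact~\ref{f:normal}. Condition (i) follows from Alexander's theorem, since $\Gamma$ is connected.

For (ii), a clean disc has its boundary on some $\partial B_v$ and cuts the ball $S^3\setminus\operatorname{int}B_v$ in two. The graph $\Gamma-v$ is connected, because $P$ is a connected triangulated surface. So all meridian discs on $\partial B_v$ lie on one side of the clean disc, and the other side of $\partial B_v$ is the disc required.

For (iii), the complementary arc lies in one vertex region. A facet has at most one corner at that vertex, so the boundary of a component of $F$ meets the region in at most one arc. Both ends of $\alpha$ lie on this clean arc, and therefore $\alpha$ cuts off a clean disc.

We may thus assume that $F$ is normal. Cut $X$ along $F$, and let $M_0\cong M$ be the part on the side of $M$. Its boundary has a regular cell structure $Q$, whose faces are the $n$ discs of $F$ and one vertex region for each vertex.

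\smallskip\noindent\emph{Simplifying.}
The normal discs divide $M_0$ into \emph{blocks}, each with a bounded number of faces. Call a block \emph{ordinary} if it lies between two parallel normal discs and contains no segment of $\mu$. In each tetrahedron, at most six blocks do not lie between parallel discs. Only $O(1)$ others contain a segment of $\mu$, since $F$ meets each circle of $\mu$ twice. So there are $O(t)$ non-ordinary blocks.

An ordinary block is the product of a polygon and an interval. Glued along their common side faces, these blocks form an interval bundle over a compact surface $\Sigma$. The endpoints of the fibers form a double cover $\widetilde\Sigma$ of $\Sigma$, whose interior embeds in $F$. Hence every component of $\widetilde\Sigma$ is planar and has boundary.

Call a boundary edge of $\Sigma$ \emph{inner} if its side face is shared with a non-ordinary block. Otherwise the side face lies in $\partial X$, and we call the edge \emph{outer}. There are $O(t)$ inner edges. Every boundary circle of $\Sigma$ contains one. If it did not, it would lift to an entire component of $\partial F$. That component meets $\mu$, so an ordinary block would contain a segment of $\mu$.

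It follows that $\widetilde\Sigma$ has $O(t)$ boundary circles. By planarity, $\Sigma$ has $O(t)$ components and $|\chi(\Sigma)|=O(t)$. Merge each maximal path of outer edges into one edge; the erased vertices belong only to ordinary blocks. By Euler's formula, $\Sigma$ can now be divided afresh into $O(t)$ triangles, with identifications allowed, keeping its boundary edges. Replace the ordinary blocks by the prisms over these triangles.

Now $M_0$ is glued face to face from $O(t)$ cells of bounded complexity, and the edges of $Q$ lie in the $1$-skeleton. Two barycentric subdivisions give a simplicial triangulation of $M_0$ with $O(t)$ tetrahedra. Its boundary $A$ subdivides $Q$.

\smallskip\noindent\emph{Matching the boundary.}
Suppose two triangulations of a surface both subdivide a regular cell complex $R$. Take the cell structure $R\times[0,1]$, subdivide its two ends by the given triangulations, and cone the remaining cells in order of increasing dimension. This triangulates a collar joining the two triangulations, with size linear in theirs.

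Identify $M_0$ with $M$ so that each disc of $F$ is a smaller triangle inside its facet, and each arc of $\mu$ crosses the corresponding edge of $P$ once. Then $Q$ and $P$ have a common subdivision $A'$ with $O(n)$ triangles. Attach a collar from $A$ to $A'$, using $R=Q$. Attach a second collar from $A'$ to $P$, using $R=P$.
\end{proof}

\head{A lattice of rods.}
Consider the lines $\R\times(\Z+\frac14)\times(\Z+\frac34)$ and their images under cyclic permutation of the coordinates. They are pairwise disjoint, and project to three closed geodesics in $T^3=\R^3/\Z^3$. The exterior $Y$ of these geodesics is the exterior of the Borromean rings, which is hyperbolic~\cite{Thu80,HP24}. Thus $\|Y\|>0$. The exterior $Y_k$ of the $3k^2$ rods in $\R^3/(k\Z)^3$ is a $k^3$-fold cover of $Y$, so $\|Y_k\|=k^3\|Y\|$.

\begin{proposition}\label{p:lower}
For every $k$, there is a polyhedron with $O(k^2)$ facets whose topological triangulations have $\Omega(k^3)$ tetrahedra. There is also a link with $O(k^2)$ sticks whose exterior has simplicial volume $\Omega(k^3)$.
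\end{proposition}
\begin{proof}
Remove from the cube $[0,k]^3$ a thin open square tube around each rod. Triangulate the boundary with $O(k^2)$ triangles so that opposite faces of the cube match under translation. Identifying these faces in a topological triangulation with $t$ tetrahedra yields $Y_k$. Hence $t=\Omega(\|Y_k\|)=\Omega(k^3)$.

For the link, fix a covering $\pi:T^3\to S^3$ of degree $d$, branched over a link $\Lambda$~\cite{Hil74}. Fix linear triangulations for which $\pi$ is simplicial. Scaling the rods by $1/k$ gives a link $L_k\subset T^3$ with exterior $Y_k$. It consists of $3k^2$ geodesics of length one, each of which meets $O(1)$ simplices.

Put $L_k$ in general position. It then has $O(k^2)$ sticks, each within a simplex, and $\pi$ embeds it in $S^3\setminus\Lambda$. So the link $L=\pi(L_k)\cup\Lambda$ has $O(k^2)$ sticks in a fixed chart of $S^3$. The exterior of $\pi^{-1}(L)$ is a $d$-fold cover of the exterior of $L$, and $Y_k$ is obtained from it by Dehn filling. By Fact~\ref{f:vol}, the exterior of $L$ has simplicial volume at least $k^3\|Y\|/d$.
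\end{proof}

\medskip\noindent{\it Proof of Theorem~\ref{t:graph}:}
By Propositions~\ref{p:total}, \ref{p:wall} and~\ref{p:tri}, the graph $\Gamma^*$ lies in the $1$-skeleton of a triangulation of $S^3$ with $O(m\log^2m)=n^{3/2}2^{O(\sqrt{\log n})}$ tetrahedra. In the second barycentric subdivision, the neighborhoods of the vertex connectors are disjoint balls. Replace each by the cone over its boundary. This increases the size by at most a constant factor. By Proposition~\ref{p:same}, the result is a triangulation of the pair $(S^3,\Gamma)$.\qed

\medskip\noindent{\it Proof of Theorem~\ref{t:poly}:}
The polyhedron has $3n/2$ edges. Apply Theorem~\ref{t:graph} to them, and then Proposition~\ref{p:facets}. The lower bound is Proposition~\ref{p:lower} with $k=\Theta(\sqrt n)$.\qed

\medskip\noindent{\it Proof of Theorem~\ref{t:vol}:}
Suppose a link lies in the $1$-skeleton of a triangulation with $t$ tetrahedra. Its exterior in the second barycentric subdivision has $O(t)$ tetrahedra, and so has simplicial volume $O(t)$. The upper bounds now follow from Theorem~\ref{t:graph} and Fact~\ref{f:vol}. The lower bounds follow from Proposition~\ref{p:lower}.\qed

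\begin{remark}
Erickson~\cite{Eri14} showed that if a quadrilateral surface mesh extends to a topological hexahedral mesh, then the number of hexahedra required is within a constant factor of the size of the smallest triangulation respecting the surface mesh. For a polyhedron with $n$ quadrilateral facets, Theorem~\ref{t:poly} therefore bounds this number by $n^{3/2+o(1)}$.
\end{remark}

\section{Discussions}

We have determined the exponent, but a factor $2^{O(\sqrt{\log n})}$ still separates the upper and lower bounds. Most of it comes from retagging edges one at a time whenever a cylindrical decomposition changes. Moving whole blocks of the level order at once might reduce it to a power of $\log n$. Is the true bound $\Theta(n^{3/2})$?

Our lower bound for links uses many components, and we have not shown that the examples are hyperbolic. Are there hyperbolic knots with $n$ sticks and volume $\Omega(n^{3/2})$?

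Finally, our results concern existence. The output of the sweep is subquadratic, although the diagram of the input need not be. Can such a triangulation also be computed in $n^{3/2+o(1)}$ time?

\end{document}
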